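\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}_2}

\begin{document}

\title{Transport inequalities and dimension-free concentration for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that independent copies of a L\'evy process satisfy dimension-free concentration for all Lipschitz functions, uniformly for small times, if and only if the L\'evy measure satisfies a Hardy inequality. Under this condition we prove a transport-entropy inequality whose cost is the Cram\'er transform, up to a correction that does not depend on time. The method also gives Talagrand's quadratic inequality for Poisson processes of infinite intensity, and it applies to state-dependent L\'evy measures.
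\end{abstract}

\maketitle

\section{Introduction}

This paper concerns concentration of measure for a L\'evy process $X$ in $\R^d$ with L\'evy measure $\nu$. We look for estimates on the fluctuations of
\begin{equation}\label{eq:problem}
f(X^1_t,\dots,X^N_t),
\end{equation}
where the $X^j$ are independent copies of $X$ and $f$ is $1$-Lipschitz for the Euclidean norm of $\R^{Nd}$. The estimates should not depend on $N$ or on $d$. Such estimates are classical for Brownian motion and false for the Poisson process. The problem is to tell from $\nu$ when they hold, and to find their correct form.

Earlier results for jump processes are mainly of two kinds. Those of the first kind apply to every Lipschitz function but depend on the dimension. This is the case for Houdr\'e's inequality \cite{Hou}, whose variance parameter for \eqref{eq:problem} is $Nt\int|z|^2d\nu$. The transport inequalities of Wu \cite{Wu}, Ma \cite{Ma} and Majka \cite{Maj} for equations with jumps use the $L^1$ Wasserstein distance, and do not tensorize in the Euclidean norm. Results of the second kind are dimension-free but apply to special functions. Houdr\'e, Marchal and Reynaud-Bouret \cite{HMR} set out to extend the concentration properties of the exponential law to infinitely divisible vectors, and did so for $\ell^p$ norms; see also \cite{BHP}.

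For a single probability measure, dimension-free concentration is equivalent to a Poincar\'e inequality with the usual gradient \cite{BL,GRS}. However, the law of $X_t$ is rarely explicit or log-concave. The available bounds for Poincar\'e constants of convolutions \cite{Joh,Cou} need a finite constant to start from. To our knowledge no criterion in terms of $\nu$ has been given.

We prove that the relevant condition is the Hardy inequality
\begin{equation}\label{eq:hardy}
\int g^2\,d\nu\le H\int|\nabla g|^2\,d\nu\qquad\forall g\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation}
It is necessary and sufficient for dimension-free concentration uniformly in $t\in(0,1]$. It holds for gamma, tempered stable and truncated stable processes, with arbitrary angular measures. When it holds, Lipschitz functions of $X_t$ concentrate like linear functions, up to an error that does not grow with $t$. For symmetric nondegenerate processes with bounded jumps and large $t$, this yields the optimal infimum convolution inequality of Lata\l a and Wojtaszczyk \cite{LW}, who proved it for log-concave product measures and for $\ell^p$ balls.

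We also obtain Talagrand's quadratic inequality for the Poisson process of jumps, with the distance of Figalli and Gigli \cite{FG} between configurations. The quadratic inequality of Gozlan, Herry and Peccati \cite{GHP} concerns finite intensities and keeps the law of the number of points fixed. That of Dello Schiavo, Herry and Suzuki \cite{DHS} uses a non-local distance, for which points are created and destroyed but do not move.

Our characterization is uniform in small times. We do not characterize concentration at one fixed time, and we make no claim that the numerical constants are optimal.

\subsection{The basic idea}
Suppose that $\nu$ is finite, has bounded support and satisfies \eqref{eq:hardy}. Then $X_1$ is close to $\xi_1+\dots+\xi_n$, where the $\xi_i$ are independent with law
\[
\mu=\Big(1-\frac{\nu(\R^d)}n\Big)\delta_0+\frac1n\,\nu .
\]
The atom at the origin acts as a reservoir of mass. Because of it, $\mu$ satisfies a quadratic transport inequality with a constant $\kappa$ that does not depend on $n$. Adding these constants gives $n\kappa$, which is useless as $n\to\infty$.

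Consider instead a perturbed law with relative entropy $e$, and couple its steps $Y_i$ with the $\xi_i$ one at a time, as Marton \cite{Mar} and Talagrand \cite{Tal} do. Then $\sum\E|Y_i-\xi_i|^2\le2\kappa e$. Write
\[
\sum(Y_i-\xi_i)=M+D,
\]
where $D$ is the sum of the conditional means. The term $M$ is a martingale, so $\E|M|^2\le 2\kappa e$, with no factor $n$. The term $D$ involves only barycenters, so it is controlled by exponential moments of \emph{linear} functions. This is where the Cram\'er transform enters.

\subsection{Outline of the paper}
Section \ref{sec:not} fixes the notation, and Section \ref{sec:one} treats a single jump. The main results are stated in Section \ref{sec:main}. They are proved in Section \ref{sec:proofs}, which also contains examples. Section \ref{sec:poisson} deals with Poisson configurations and Section \ref{sec:state} with state-dependent L\'evy measures. Two auxiliary facts are proved in the appendix.

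\section{Notation and definitions}\label{sec:not}

A L\'evy measure is a Borel measure $\nu$ on $\R^d\setminus\{0\}$ with $\int\min(1,|z|^2)\,d\nu<\infty$. Its \emph{Hardy constant} $H(\nu)\in[0,\infty]$ is the least $H$ for which \eqref{eq:hardy} holds. We write $\Ent(\rho|\mu)$ for the relative entropy and $c^*$ for the Legendre transform of $c$.

\begin{DEF}
Let $c:\R^d\to[0,\infty)$ be convex with $c(0)=0$. A probability measure $\mu$ \emph{satisfies $T(c)$} if for every probability measure $\rho$ there are random vectors $Y\sim\rho$ and $X\sim\mu$ with $\E\,c(Y-X)\le\Ent(\rho|\mu)$.
\end{DEF}

Put $Q_cf(y)=\inf_x\{f(x)+c(y-x)\}$. We use the duality theorem of Bobkov and G\"otze \cite{BG}; see also \cite{GL}. If $\mu$ satisfies $T(c)$, then
\begin{equation}\label{eq:dual}
\int e^{Q_cf}d\mu\le \exp\int f\,d\mu
\end{equation}
for all bounded Borel $f$. Conversely, \eqref{eq:dual} for all bounded Lipschitz $f$ implies $T(c)$. The same holds on a Polish space when the cost is a multiple of the squared distance.

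If $f$ is bounded and Lipschitz, so is $Q_cf$. Hence $T(c)$ is preserved by weak limits. If $f$ is $1$-Lipschitz and $s\ge0$, then $Q_c(sf)\ge sf-\sup_{|\theta|\le s}c^*(\theta)$. Thus, truncating $f$, we see that an integrable $X$ whose law satisfies $T(c)$ obeys
\begin{equation}\label{eq:mgf}
\log\E\,e^{s(f(X)-\E f(X))}\le\sup_{|\theta|\le s}c^*(\theta).
\end{equation}

For $\kappa>0$ and $a\in(0,\infty]$ we define the quadratic-linear cost
\[
L_{\kappa,a}(x)=\sup_{|\theta|\le a}\Big(\theta\cdot x-\frac\kappa2|\theta|^2\Big)=
\begin{cases}|x|^2/(2\kappa),&|x|\le\kappa a,\\ a|x|-\kappa a^2/2,&|x|>\kappa a.\end{cases}
\]
The next lemma is proved in the appendix.

\begin{lem}\label{lem:huber}
Let $L=L_{\kappa,a}$, $\bar L=L_{\kappa,2a}$ and $r(x,y)=L(x+y)-L(x)-\nabla L(x)\cdot y$. Then
\begin{enumerate}
\item $r(x,y)\le\bar L(y)$;
\item $r(x,y)\le|y|^2|\nabla L(x)|/|x|$ for $x\ne0$;
\item $r(x,w+u)\le 2r(x,w)+2\bar L(u)$.
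\end{enumerate}
\end{lem}

\begin{DEF}
Let $\nu,\nu'$ be L\'evy measures with finite second moments. A \emph{plan} between them is a measure $\gamma$ on $(\R^d\times\R^d)\setminus\{(0,0)\}$ whose marginals agree with $\nu$ and $\nu'$ on $\R^d\setminus\{0\}$. We set
\[
\dd(\nu,\nu')^2=\inf_\gamma\int|z-z'|^2\,d\gamma .
\]
\end{DEF}

This is the distance of Figalli and Gigli \cite{FG} with the origin as the boundary. For the proof that it is a metric in this setting, see \cite[Appendix A]{GMS}.

\section{A transport inequality for a single jump}\label{sec:one}

Throughout this section $H(\nu)\le H$, where $0<H<\infty$.

We first extend \eqref{eq:hardy} to every $g\in C^1(\R^d)$ that has bounded gradient and vanishes near $0$. Let $\chi\in C_c^\infty$ equal $1$ on the unit ball. By mollification, \eqref{eq:hardy} holds for $g\chi(\cdot/r)$. The term $g\nabla(\chi(\cdot/r))$ is uniformly bounded and supported in $\{|z|\ge r\}$, so we may let $r\to\infty$. In particular $\int|z|^2d\nu<\infty$.

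Discarding the small jumps would destroy \eqref{eq:hardy}, so we shrink them instead. Fix $\tau\in C^1[0,\infty)$ with $\tau=0$ on $[0,1]$, $\tau>0$ on $(1,\infty)$, $0\le\tau'\le1$ and $\tau(r)\ge r-2$. Put
\[
T_\varepsilon z=\varepsilon\,\tau(|z|/\varepsilon)\frac z{|z|},\qquad \nu^\varepsilon=(T_\varepsilon)_\#\big(\nu|_{\{|z|>\varepsilon\}}\big).
\]
The map $T_\varepsilon$ is $C^1$ and $1$-Lipschitz. The point $T_\varepsilon z$ lies on the segment $[0,z]$, and $|T_\varepsilon z-z|\le\min(|z|,2\varepsilon)$. The measure $\nu^\varepsilon$ is finite. Applying \eqref{eq:hardy} to $g\circ T_\varepsilon-g(0)$ gives
\begin{equation}\label{eq:hardyeps}
\int(g-g(0))^2d\nu^\varepsilon\le H\int|\nabla g|^2d\nu^\varepsilon
\end{equation}
for all $g\in C^1(\R^d)$ with bounded gradient.

\begin{lem}\label{lem:exp}
If $|\theta|\le1/(2\sqrt H)$, then $\int(e^{\theta\cdot z}-1-\theta\cdot z)\,d\nu\le2\int(\theta\cdot z)^2d\nu$.
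\end{lem}

\begin{proof}
Let $u(x)=x(e^{x^+/2}-1)$. Then $u\in C^1$, $u'$ is nondecreasing, $0\le u'\le x^++u$, and $e^x-1-x\le\frac12(x+u(x))^2$. Define $u_k$ by $u_k(0)=0$ and $u_k'=\min(u',k)$. We still have $u_k'\le x^++u_k$. By \eqref{eq:hardyeps}, with norms in $L^2(\nu^\varepsilon)$,
\[
\|u_k(\theta\cdot z)\|\le\sqrt H|\theta|\,\|u_k'(\theta\cdot z)\|\le\tfrac12\|\theta\cdot z\|+\tfrac12\|u_k(\theta\cdot z)\|.
\]
Hence $\|u_k(\theta\cdot z)\|\le\|\theta\cdot z\|$. Let $k\to\infty$ and then $\varepsilon\to0$, using Fatou's lemma.
\end{proof}

For $h>0$ with $h\nu^\varepsilon(\R^d)\le1$ we define the law of one step,
\begin{equation}\label{eq:step}
\mu=\big(1-h\nu^\varepsilon(\R^d)\big)\delta_0+h\nu^\varepsilon .
\end{equation}
We have $\log(1+x)\le x$, and $e^x-1-x$ increases with $|x|$ on each half-line. Hence $\xi\sim\mu$ satisfies
\begin{equation}\label{eq:stepmgf}
\log\E\,e^{\theta\cdot(\xi-\E\xi)}\le h\int(e^{\theta\cdot z}-1-\theta\cdot z)\,d\nu .
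\end{equation}

The next proposition follows the method of Bobkov and Ledoux \cite{BL} and of Bobkov, Gentil and Ledoux \cite{BGL}. What matters for us is that its constants do not depend on $h$, $\varepsilon$ or $d$.

\begin{prop}\label{prop:step}
The measure \eqref{eq:step} satisfies $T(L_{4H,1/\sqrt H})$. If $\nu$ is supported in $\{|z|\le R\}$, it also satisfies $T(|\cdot|^2/(2\kappa_R))$, where
\[
\kappa_R=\max(4H,2R\sqrt H).
\]
\end{prop}

\begin{proof}
Set $a=1/\sqrt H$ and $L=L_{4H,a}$. Note that \eqref{eq:hardyeps} also holds with $\mu$ in place of $\nu^\varepsilon$.

\smallskip\noindent
Step 1. (An entropy inequality) Let $g\in C^1$ be bounded, with $|\nabla g|\le a$. We claim that
\begin{equation}\label{eq:mlsi}
\int ge^gd\mu-\int e^gd\mu\,\log\int e^gd\mu\le2H\int|\nabla g|^2e^gd\mu .
\end{equation}
We may assume $g(0)=0$. The left side is at most $\int\Phi(g)\,d\mu$, where $\Phi(x)=xe^x-e^x+1$.

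Let $\psi(x)=xe^{x/2}$ for $x\ge0$ and $\psi(x)=2(e^{x/2}-1)$ for $x\le0$. Then $\psi\in C^1$ and $0\le\psi'\le e^{x/2}+\frac12|\psi|$. Moreover $\Phi\le\frac12\psi^2$. Indeed, both sides vanish at $0$, and $|\Phi'(x)|=|x|e^x\le|\psi\psi'|$. By \eqref{eq:hardyeps}, with norms in $L^2(\mu)$,
\[
\|\psi(g)\|\le\sqrt H\,\|e^{g/2}\nabla g\|+\tfrac12\|\psi(g)\|.
\]
This gives \eqref{eq:mlsi}.

\smallskip\noindent
Step 2. (The Hopf--Lax formula) We prove \eqref{eq:dual} for $c=L$. Replacing $f$ by $\inf_y\{f(y)+a|\cdot-y|\}$ lowers $f$ and does not change $Q_Lf$. So we may assume that $f$ is $a$-Lipschitz. The function
\[
u(s,x)=\inf_y\{f(y)+sL((x-y)/s)\}
\]
is bounded and Lipschitz, and $u(0,\cdot)=f$. It satisfies $|\nabla u|\le a$ and $\partial_su+2H|\nabla u|^2\le0$ almost everywhere.

By convexity, these two inequalities hold everywhere for a mollification $\tilde u$ of a small time translate of $u$. Let $G(s)=s^{-1}\log\int e^{s\tilde u(s,\cdot)}d\mu$. For $0<s\le1$, inequality \eqref{eq:mlsi} with $g=s\tilde u(s,\cdot)$ gives $G'(s)\le0$. Thus $G(1)\le G(0+)=\int\tilde u(0,\cdot)\,d\mu$. Removing the mollification yields \eqref{eq:dual}.

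\smallskip\noindent
Step 3. (Bounded jumps) If $\rho\ll\mu$, then $|Y-X|\le2R$ in every coupling. For $|x|\le2R$,
\[
L(x)\ge\min\Big(\frac{|x|^2}{8H},\frac{|x|}{2\sqrt H}\Big)\ge\frac{|x|^2}{2\kappa_R}.\qedhere
\]
\end{proof}

\section{Assumptions and main results}\label{sec:main}

Let $X$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$ and Gaussian covariance $\Sigma$.

\medskip
\noindent\textbf{Assumption A}. $H(\nu)\le H$ for some $0<H<\infty$.

\medskip
\noindent\textbf{Assumption B}. The measure $\nu$ is supported in $\{|z|\le R\}$.

\medskip
Under Assumption A the process has finite second moments, and we normalize it so that $\E X_t=0$. Let $\sigma^2$ be the largest eigenvalue of the covariance matrix of $X_1$, and let
\[
\Psi(\theta)=\log\E\,e^{\theta\cdot X_1}=\tfrac12\theta\cdot\Sigma\theta+\int(e^{\theta\cdot z}-1-\theta\cdot z)\,d\nu\in[0,\infty].
\]
The Cram\'er transform of $X_t$ is $t\Psi^*(\cdot/t)$.

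\begin{thm}\label{thm:main}
Let Assumption A hold, and put $(\kappa,a)=(4H,1/(2\sqrt H))$. If Assumption B also holds, we may instead take $(\kappa,a)=(\kappa_R,\infty)$. Then for all $t>0$ and $\lambda\in(0,1)$, the law of $X_t$ satisfies $T(c)$ with
\[
c(x)=\inf_{v\in\R^d}\big\{\lambda L_{\kappa,a}(x-v)+(1-\lambda)\,t\,\Psi^*(v/t)\big\}.
\]
\end{thm}

\begin{cor}\label{cor:conc}
In the setting of Theorem \ref{thm:main}, let $f$ be $1$-Lipschitz and let $F=f(X_t)-\E f(X_t)$. Then
\begin{equation}\label{eq:laplace}
\log\E\,e^{sF}\le\frac{\kappa s^2}{2\lambda}+(1-\lambda)\,t\sup_{|\theta|\le s/(1-\lambda)}\Psi(\theta),\qquad0\le s\le\lambda a .
\end{equation}
In particular, under Assumption A,
\begin{equation}\label{eq:bernstein}
\mathbb P(F\ge r)\le\exp\Big(-\min\Big\{\frac{r^2}{16(H+t\sigma^2)},\frac r{8\sqrt H}\Big\}\Big),\qquad r\ge0 .
\end{equation}
Under Assumptions A and B,
\begin{equation}\label{eq:bennett}
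\log\E\,e^{sF}\le\kappa_Rs^2+\frac{t\sigma^2}{2R^2}\big(e^{2Rs}-1-2Rs\big),\qquad s\ge0 .
\end{equation}
Both \eqref{eq:bernstein} and \eqref{eq:bennett} hold, with the same constants, for \eqref{eq:problem} and every $N$.
\end{cor}

For $f(x)=e\cdot x$ with $|e|=1$, the left side of \eqref{eq:laplace} equals $t\Psi(se)$. So the term of order $t$ in \eqref{eq:laplace} is optimal, apart from the factors $1-\lambda$. Under Assumption B these factors can be taken arbitrarily close to $1$ for every $s$.

For an arbitrary L\'evy process, let $\mathcal K(t)\in[0,\infty]$ be the supremum of the variance of \eqref{eq:problem} over all $N$ and all $1$-Lipschitz $f$.

\begin{thm}\label{thm:iff}
For every L\'evy process, $H(\nu)\le\liminf_{t\to0}\mathcal K(t)$. If $H(\nu)<\infty$, then $\mathcal K(t)\le8(H(\nu)+t\sigma^2)$ for all $t$. Consequently,
\[
\sup_{0<t\le1}\mathcal K(t)<\infty\quad\Longleftrightarrow\quad H(\nu)<\infty .
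\]
\end{thm}

Following \cite{LW}, a symmetric law $\mu$ with Cram\'er transform $\Lambda^*$ satisfies $\mathrm{IC}(\beta)$ if $\int e^{Q_cf}d\mu\int e^{-f}d\mu\le1$ for all bounded Borel $f$, where $c=\Lambda^*(\cdot/\beta)$.

\begin{cor}\label{cor:IC}
Let $X$ be symmetric and satisfy Assumptions A and B. Suppose that the covariance matrix of $X_t$ is at least $\kappa_R$ times the identity. Then the law of $X_t$ satisfies $\mathrm{IC}(4)$.
\end{cor}

\section{The transport inequality}\label{sec:proofs}

The following lemma is the core of the proof.

\begin{lem}\label{lem:sum}
Let $\mu_1,\dots,\mu_n$ be centered laws that satisfy $T(L_{\kappa,2a})$. Suppose that $\sum_i\log\int e^{\theta\cdot x}d\mu_i\le\Lambda(\theta)$ for all $\theta$, and that $\Lambda(0)=0$. Then for every $\lambda\in(0,1)$, the convolution $\mu_1*\dots*\mu_n$ satisfies $T(c)$ with
\[
c(x)=\inf_v\{\lambda L_{\kappa,a}(x-v)+(1-\lambda)\Lambda^*(v)\}.
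\]
\end{lem}

\begin{proof}
Write $L=L_{\kappa,a}$ and $\bar L=L_{\kappa,2a}$. Let $\rho$ have density $\varphi$ and finite entropy $e$ with respect to the convolution.

\smallskip\noindent
Step 1. (The coupling) Let $(Y_1,\dots,Y_n)$ have density $\varphi(y_1+\dots+y_n)$ with respect to $\mu_1\otimes\dots\otimes\mu_n$. Then $\sum Y_i\sim\rho$, and the relative entropy of this vector is $e$. Let $\rho_i$ be the conditional law of $Y_i$ given $Y_1,\dots,Y_{i-1}$, and put $e_i=\Ent(\rho_i|\mu_i)$. By the chain rule, $\sum\E e_i=e$.

We construct pairs $(Y_i,\xi_i)$ inductively. Given the previous pairs, $(Y_i,\xi_i)$ is an optimal coupling of $\rho_i$ and $\mu_i$ for the cost $\bar L$, chosen measurably \cite[Corollary 5.22]{Vil}. The $\xi_i$ are then independent, with laws $\mu_i$. Let $\E_i$ denote expectation given the previous pairs, and set
\[
u_i=Y_i-\xi_i,\qquad v_i=\E_iu_i=\int y\,d\rho_i(y).
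\]
By hypothesis, $\E_i\bar L(u_i)\le e_i$.

\smallskip\noindent
Step 2. (The martingale part) Let $M_k=\sum_{i\le k}(u_i-v_i)$. We apply Lemma \ref{lem:huber}(1) at the point $M_{k-1}-v_k$, and then use the convexity of $L$:
\[
\E_kL(M_k)\le L(M_{k-1}-v_k)+\nabla L(M_{k-1}-v_k)\cdot v_k+e_k\le L(M_{k-1})+e_k .
\]
Therefore $\E L(M_n)\le e$.

\smallskip\noindent
Step 3. (The drift part) The variational formula for the entropy gives
\[
\theta\cdot v_i\le e_i+\log\int e^{\theta\cdot x}d\mu_i\qquad\forall\theta .
\]
Summing over $i$ and maximizing over $\theta$, we find that $D=\sum v_i$ satisfies $\Lambda^*(D)\le\sum e_i$. Since $\sum Y_i-\sum\xi_i=M_n+D$,
\[
\E\,c\Big(\sum Y_i-\sum\xi_i\Big)\le\lambda\E L(M_n)+(1-\lambda)\E\Lambda^*(D)\le e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\varepsilon>0$, take $n$ large and put $h=t/n$. Consider the sum of $2n$ independent vectors. The first $n$ have the law \eqref{eq:step}, translated to have mean zero. The other $n$ have the law $N(0,h\Sigma)$.

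The first $n$ satisfy $T(L_{\kappa,2a})$ by Proposition \ref{prop:step}. The others do as soon as $h\|\Sigma\|\le\kappa$, by Talagrand's Gaussian inequality \cite{Tal}. By \eqref{eq:stepmgf}, Lemma \ref{lem:sum} applies with $\Lambda=t\Psi$. So the law of the sum satisfies $T(c)$, and $c$ depends on neither $n$ nor $\varepsilon$.

As $n\to\infty$, the characteristic function of the sum tends to
\[
\exp\Big(-\frac t2\theta\cdot\Sigma\theta+t\int\big(e^{i\theta\cdot T_\varepsilon z}-1-i\theta\cdot T_\varepsilon z\big)d\nu(z)\Big).
\]
As $\varepsilon\to0$, this tends to the characteristic function of $X_t$, by dominated convergence. The theorem follows because $T(c)$ is preserved by weak limits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
For $|\theta|\le\lambda a$ we have
\begin{equation}\label{eq:cstar}
c^*(\theta)=\frac{\kappa|\theta|^2}{2\lambda}+(1-\lambda)\,t\,\Psi\Big(\frac\theta{1-\lambda}\Big),
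\end{equation}
so \eqref{eq:laplace} follows from \eqref{eq:mgf}. Now take $\lambda=\frac12$. By Lemma \ref{lem:exp}, $\Psi(\theta)\le2\sigma^2|\theta|^2$ for $|\theta|\le1/(2\sqrt H)$. Hence
\begin{equation}\label{eq:subexp}
\log\E\,e^{sF}\le4(H+t\sigma^2)s^2,\qquad0\le s\le\frac1{4\sqrt H},
\end{equation}
and Markov's inequality gives \eqref{eq:bernstein}. Under Assumption B we have $\Psi(\theta)\le\sigma^2R^{-2}(e^{R|\theta|}-1-R|\theta|)$, which gives \eqref{eq:bennett}.

Finally, $(X^1,\dots,X^N)$ is a L\'evy process in $\R^{Nd}$. Its L\'evy measure is the sum of $N$ copies of $\nu$, carried by the coordinate subspaces. Restricting $g$ to each subspace, we see that \eqref{eq:hardy} holds with the same $H$. The constants $\sigma$ and $R$ are also unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The upper bound follows from \eqref{eq:subexp}, applied to $\pm f$, on letting $s\to0$. For the lower bound we adapt the central limit argument of Gozlan, Roberto and Samson \cite{GRS}.

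Let $g\in C_c^\infty(\R^d\setminus\{0\})$ and $B=\sup\|D^2g\|$. Fix $t>0$, $A>0$ and $\Gamma>(\E|\nabla g(X_t)|^2)^{1/2}$. On $\R^{Nd}$ define
\[
G(x)=\frac1{\sqrt N}\sum_{j=1}^N\big(g(x_j)-\E g(X_t)\big),\qquad f(x)=\inf_y\{G_A(y)+\Gamma|x-y|\},
\]
where $G_A$ is $G$ truncated to $[-A,A]$. The function $f$ is $\Gamma$-Lipschitz, and $|f|\le A$.

Points $y$ with $|x-y|\ge2A/\Gamma$ cannot bring the infimum below $G_A(x)$. For the other points,
\[
|G_A(y)-G_A(x)|\le\Big(|\nabla G(x)|+\frac{AB}{\Gamma\sqrt N}\Big)|x-y| .
\]
Evaluate these functions at $x=(X_t^1,\dots,X_t^N)$. By the law of large numbers, $|\nabla G|^2\to\E|\nabla g(X_t)|^2$ in probability. So $f=G_A$ with probability tending to $1$.

By the central limit theorem, $\Var f$ tends to the variance of a centered normal variable of variance $\Var g(X_t)$, truncated to $[-A,A]$. On the other hand, $\Var f\le\mathcal K(t)\Gamma^2$. Letting $A\to\infty$ and decreasing $\Gamma$, we obtain, whenever $\mathcal K(t)<\infty$,
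\[
\Var g(X_t)\le\mathcal K(t)\,\E|\nabla g(X_t)|^2 .
\]
For bounded continuous $\phi$ vanishing near $0$, we have $t^{-1}\E\phi(X_t)\to\int\phi\,d\nu$ as $t\to0$ \cite[Corollary 8.9]{Sato}. Dividing by $t$, we get \eqref{eq:hardy} with $H=\liminf\mathcal K(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:IC}]
Let $\Lambda=t\Psi$. By symmetry and the hypothesis on the covariance, $\Lambda(2\theta)\ge2\kappa_R|\theta|^2$. So \eqref{eq:cstar} with $\lambda=\frac12$ gives $c^*(\theta)\le\Lambda(2\theta)$. Thus the law $\mu$ of $X_t$ satisfies $T(c_0)$ for the even cost $c_0=\Lambda^*(\cdot/2)$.

Let $g=Q_{c_0}f$, so that $Q_{c_0}(-g)\ge-f$. Applying \eqref{eq:dual} to $g$ and to $-g$ and multiplying, we get $\int e^{Q_{c_0}g}d\mu\int e^{-f}d\mu\le1$. It remains to note that $Q_{c_0}g=Q_{c_1}f$, where $c_1=2c_0(\cdot/2)\ge\Lambda^*(\cdot/4)$.
\end{proof}

\subsection{Estimating $H(\nu)$ in special cases}

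\begin{ex}
Suppose that in polar coordinates $d\nu=w_\omega(r)\,dr\,m(d\omega)$, where $m$ is any measure on the sphere, possibly singular. Suppose also that
\[
W_\omega(r):=\int_r^\infty w_\omega(s)\,ds\le b\,w_\omega(r).
\]
On each ray, $\int g^2w_\omega=2\int gg'W_\omega\le2b\int|gg'|w_\omega$. Hence $H(\nu)\le4b^2$.

This applies to $w=r^{-1-\alpha}e^{-r/b}$ with $0\le\alpha<2$, that is, to gamma and tempered stable processes. It applies with $b=R$ to every nonincreasing $w$ supported in $(0,R]$, and so to truncated stable processes. In that case we may take $\kappa_R=16R^2$.
\end{ex}

\begin{ex}
For $d=1$, Muckenhoupt's theorem \cite{Muc} makes Theorem \ref{thm:iff} explicit. Let $w$ be the density of the absolutely continuous part of $\nu$. Then $H(\nu)$ is finite if and only if
\[
\sup_{r>0}\ \nu([r,\infty))\int_0^r\frac{ds}{w(s)}<\infty
\]
and the same condition holds on the negative half-line. Here $0\cdot\infty=0$.
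\end{ex}

\section{A variant for Poisson configurations}\label{sec:poisson}

Let $\mathcal N$ be the set of counting measures $\eta$ on $\R^d\setminus\{0\}$ with $\int|z|^2d\eta<\infty$, endowed with the distance $\dd$. The map $\iota(x)=\sum_{x_i\ne0}\delta_{x_i}$ from $\ell^2(\mathbb N;\R^d)$ onto $\mathcal N$ is $1$-Lipschitz. So $\mathcal N$ is separable, and we may apply the duality theorem on its completion.

Let $\Pi_\nu$ be the law of the Poisson process with intensity $\nu$. Let $C(\nu)$ be the least $C$ such that, for every law $P$ on $\mathcal N$,
\[
\inf\big\{\E\,\dd(\eta,\eta')^2:\ \eta\sim\Pi_\nu,\ \eta'\sim P\big\}\le2C\,\Ent(P|\Pi_\nu).
\]

\begin{thm}\label{thm:poisson}
Under Assumption B,
\[
H(\nu)\le C(\nu)\le\max\big(4H(\nu),\,2R\sqrt{H(\nu)}\big).
\]
In particular, $\Pi_\nu$ satisfies Talagrand's quadratic inequality if and only if $\nu$ satisfies a Hardy inequality.
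\end{thm}

\begin{proof}
We may assume $\nu\ne0$. Suppose first that $H=H(\nu)<\infty$, and let $\mu$ be the law \eqref{eq:step} with $h=1/n$. By Proposition \ref{prop:step} and tensorization \cite{Tal}, $\mu^{\otimes n}$ satisfies $T(|\cdot|^2/(2\kappa_R))$.

Let $F$ be bounded and Lipschitz on $\mathcal N$, and put
\[
QF(\eta)=\inf_{\eta'}\Big\{F(\eta')+\frac{\dd(\eta,\eta')^2}{2\kappa_R}\Big\}.
\]
This function is also bounded and Lipschitz. Since $\iota$ is $1$-Lipschitz, \eqref{eq:dual} gives
\begin{equation}\label{eq:poissondual}
\E\,e^{QF(\eta)}\le e^{\E F(\eta)}
\end{equation}
for $\eta\sim\iota_\#\mu^{\otimes n}$. As $n\to\infty$, these laws converge in total variation to $\Pi_{\nu^\varepsilon}$. Next, applying $T_\varepsilon$ to the points of $\eta\sim\Pi_\nu$ produces $\eta^\varepsilon\sim\Pi_{\nu^\varepsilon}$, and
\[
\E\,\dd(\eta,\eta^\varepsilon)^2\le\int\min(|z|,2\varepsilon)^2d\nu\longrightarrow0 .
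\]
So \eqref{eq:poissondual} holds for $\Pi_\nu$, and $C(\nu)\le\kappa_R$.

Conversely, let $C=C(\nu)<\infty$, $g\in C_c^\infty(\R^d\setminus\{0\})$ and $B=\sup\|D^2g\|$. Integrating Taylor's formula against a plan, and using $g(0)=0$ and $\nabla g(0)=0$, we get
\[
\int g\,d\eta'-\int g\,d\eta\le\Big(\int|\nabla g|^2d\eta\Big)^{1/2}\dd(\eta,\eta')+B\,\dd(\eta,\eta')^2 .
\]
Take $P=\Pi_{(1+sg)\nu}$ with $s>0$ small. Its relative entropy is $\frac{s^2}2\int g^2d\nu+O(s^3)$. Taking expectations in a nearly optimal coupling gives
\[
s\int g^2d\nu\le s\Big(\int|\nabla g|^2d\nu\Big)^{1/2}\Big(C\int g^2d\nu\Big)^{1/2}+o(s).
\]
Hence $H(\nu)\le C$.
\end{proof}

\begin{rem}
Theorem \ref{thm:poisson} cannot be deduced from a logarithmic Sobolev inequality for the gradient that moves the points, because that inequality fails. To see this, test it with $F(\eta)=\prod_{z\in\eta}(1+Ag(z))$, where $g\ge0$ and $\int g^2d\nu>0$. After division by $\E F^2$, the entropy of $F^2$ is of order $A^2\log A$ as $A\to\infty$, while the energy is $A^2\int|\nabla g|^2d\nu$.
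\end{rem}

\section{State-dependent L\'evy measures}\label{sec:state}

We now consider the operator
\[
\mathcal L\phi(x)=b(x)\cdot\nabla\phi(x)+\int\big[\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)\big]d\nu_x(z),\qquad\phi\in C_c^\infty(\R^d).
\]

\medskip
\noindent\textbf{Assumption A1}. There are $H>0$ and $\sigma\ge0$ such that $H(\nu_x)\le H$ and $\int(\theta\cdot z)^2d\nu_x\le\sigma^2|\theta|^2$ for all $x$ and $\theta$.

\medskip
\noindent\textbf{Assumption C}. The drift $b$ is Lipschitz, and there are $\beta\in\R$ and $\ell\ge0$ such that for all $x$ and $y$
\[
(b(x)-b(y))\cdot(x-y)\le-\beta|x-y|^2,\qquad\dd(\nu_x,\nu_y)\le\ell|x-y| .
\]

\medskip
Lipschitz conditions on $x\mapsto\nu_x$ in a transport distance, and the coupling of $\nu_x$ with $\nu_y$ by an optimal plan, were used by Kolokoltsov \cite{Kol} to construct Markov semigroups and by Guillen, Mou and \'Swi\k{e}ch \cite{GMS} to prove comparison principles. We combine this coupling with the one from Lemma \ref{lem:sum}. The result is a counterpart, for jump processes, of the transport inequalities of Djellout, Guillin and Wu \cite{DGW} for diffusions.

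\begin{thm}\label{thm:state}
Let Assumptions A1 and C hold, and put $\alpha=\beta-2\ell^2$ and $a=1/(2\sqrt H)$. For every $x_0$, the martingale problem for $\mathcal L$ has a solution $X$ with $X_0=x_0$ such that, for every $t>0$, the law of $X_t$ satisfies
\[
T\big(K^{-1}L_{4(H+\sigma^2\tau),\,a}\big)\qquad\text{with}\quad(\tau,K)=\big(t,\,3e^{1+2\alpha^-t}\big).
\]
If $\alpha>0$, we may instead take $(\tau,K)=(1/\alpha,3)$ for all $t$. In both cases, for $1$-Lipschitz $f$ and $0\le s\le a/K$,
\[
\log\E\,e^{s(f(X_t)-\E f(X_t))}\le2K(H+\sigma^2\tau)s^2 .
\]
\end{thm}

\begin{proof}
Write $\kappa=4(H+\sigma^2\tau)$, $L=L_{\kappa,a}$ and $\bar L=L_{\kappa,2a}$. Note that $\bar L\le L_{4H,1/\sqrt H}$. Let $B$ be the Lipschitz constant of $b$.

\smallskip\noindent
Step 1. (A Markov chain) Let $h$ be small and $\varepsilon=h^{1/4}$. Since $\nu_x^\varepsilon(\R^d)\le d\sigma^2/\varepsilon^2$, we may assume that $h\nu_x^\varepsilon(\R^d)\le\frac12$ for all $x$. Let $\mu_x$ be the law \eqref{eq:step} built from $\nu_x$, and let $m(x)$ be its mean. Define a chain by $Z_0=x_0$ and
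\begin{equation}\label{eq:chain}
Z_{k+1}=Z_k+hb(Z_k)+\xi_k-m(Z_k),
\end{equation}
where $\xi_k\sim\mu_{Z_k}$ given the past.

Take a plan between $\nu_x$ and $\nu_y$. Push it forward by $T_\varepsilon\times T_\varepsilon$, remove the mass at $(0,0)$, and multiply by $h$. The resulting measure has mass at most $1$. Adding an atom at $(0,0)$ turns it into a coupling of $\mu_x$ and $\mu_y$. Therefore the quadratic Wasserstein distance satisfies
\begin{equation}\label{eq:W2}
W_2(\mu_x,\mu_y)^2\le h\ell^2|x-y|^2 .
\end{equation}

\smallskip\noindent
Step 2. (The coupling) Let $n=\lfloor t/h\rfloor$. Let $\rho$ have density $\varphi$ and finite entropy $e$ with respect to the law of $Z_n$. Let $Y$ be the chain reweighted by $\varphi(Z_n)$, so that $Y_n\sim\rho$. Its jumps $\xi_k'$ have conditional laws $\rho_k$, and the entropies $e_k=\Ent(\rho_k|\mu_{Y_k})$ satisfy $\sum\E e_k=e$.

Given the past, we glue two optimal couplings along an auxiliary variable $\tilde\xi_k\sim\mu_{Y_k}$. The pair $(\xi_k',\tilde\xi_k)$ is optimal for $\bar L$, and the pair $(\tilde\xi_k,\xi_k)$ is optimal for the quadratic cost. Then $\Delta_k=Y_k-Z_k$ satisfies $\Delta_{k+1}=\Delta_k+w+u$, where
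\[
u=\xi_k'-\tilde\xi_k,\qquad w=h\big(b(Y_k)-b(Z_k)\big)+\big(\tilde\xi_k-m(Y_k)\big)-\big(\xi_k-m(Z_k)\big).
\]

\smallskip\noindent
Step 3. (The estimate for one step) Let $\E_k$ denote expectation given the past, and put $\theta=\nabla L(\Delta_k)$ and $p=|\theta||\Delta_k|$. The vector $\theta$ is a nonnegative multiple of $\Delta_k$. Moreover $|\theta|\le a$ and $\kappa|\theta|^2\le p\le2L(\Delta_k)$.

By Assumption C and \eqref{eq:W2},
\[
\theta\cdot\E_kw\le-h\beta p,\qquad\E_k|w|^2\le(h\ell^2+h^2B^2)|\Delta_k|^2 .
\]
By Proposition \ref{prop:step}, $\E_k\bar L(u)\le e_k$. By the variational formula for the entropy, \eqref{eq:stepmgf} and Lemma \ref{lem:exp},
\[
\theta\cdot\E_ku\le e_k+2h\sigma^2|\theta|^2\le e_k+\frac{hp}{2\tau}.
\]
Parts (3) and (2) of Lemma \ref{lem:huber} now give
\[
\E_kL(\Delta_{k+1})\le L(\Delta_k)+3e_k+hp\Big(-\alpha+\frac1{2\tau}+2hB^2\Big).
\]
(If $\Delta_k=0$, then $w=0$ and part (2) is not needed.)

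\smallskip\noindent
Step 4. (Conclusion) If $\alpha>0$ and $\tau=1/\alpha$, the last bracket is negative for small $h$, so $\E L(\Delta_n)\le3e$. If $\tau=t$, we use $p\le2L(\Delta_k)$ and iterate, which gives
\[
\E L(\Delta_n)\le3e\,\exp(1+2\alpha^-t+4hB^2t).
\]
By Lemma \ref{lem:limit}, along a sequence $h\to0$ the laws of $Z_{\lfloor t/h\rfloor}$ converge to those of a solution of the martingale problem. The transport inequality passes to the limit, and the last assertion follows from \eqref{eq:mgf}.
\end{proof}

\begin{ex}
Let $S^1,\dots,S^N$ be independent copies of a centered L\'evy process in $\R^k$ with no Gaussian part. Let $H$ and $\sigma$ be its constants from Section \ref{sec:main}. Consider the particle system
\[
dX^i=b_i(X)\,dt+s_i(X_-)\,dS^i,\qquad i=1,\dots,N,
\]
where $b$ is as in Assumption C, $|s_i|\le1$, and $s=(s_1,\dots,s_N)$ is $\ell_0$-Lipschitz. Assumption A1 holds with the same $H$ and $\sigma$. Using the same jumps at $x$ and at $y$ shows that Assumption C holds with $\ell^2=k\sigma^2\ell_0^2$.

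The martingale problem is well posed, by pathwise uniqueness and \cite{Kur}. So Theorem \ref{thm:state} gives concentration for all Lipschitz functions of the system, uniformly in $N$. If $\beta>2\ell^2$, it is also uniform in time.
\end{ex}

\appendix
\section{Two auxiliary facts}

\begin{proof}[Proof of Lemma \ref{lem:huber}]
For $a=\infty$ the claims are immediate, so let $a<\infty$. We have $\nabla L(x)=P(x/\kappa)$, where $P(v)=av/\max(a,|v|)$ is the projection onto the ball of radius $a$. It satisfies
\[
|P(v)-P(v')|\le\min\Big\{|v-v'|,\ 2a,\ \frac{2a|v-v'|}{\max(a,|v|)}\Big\}.
\]
Insert this into $r(x,y)=\int_0^1(\nabla L(x+sy)-\nabla L(x))\cdot y\,ds$. The first two bounds give (1), and the third gives (2).

For (3), let $q=\nabla L(x+w)-\nabla L(x)$. Then
\[
r(x,w+u)=r(x,w)+r(x+w,u)+q\cdot u .
\]
Since $|q|\le2a$, we have $q\cdot u\le\bar L(u)+\frac\kappa2|q|^2$. Since $L$ is convex and its gradient is $\kappa^{-1}$-Lipschitz, $\frac\kappa2|q|^2\le r(x,w)$. Together with (1), this proves (3).
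\end{proof}

\begin{lem}\label{lem:limit}
Under Assumptions A1 and C, the processes $t\mapsto Z_{\lfloor t/h\rfloor}$ defined by \eqref{eq:chain} converge in law, along a sequence $h\to0$, to a solution of the martingale problem for $\mathcal L$. The convergence also holds at each fixed time.
\end{lem}

\begin{proof}
The increments have conditional mean $hb(Z_k)$ and conditional variance at most $hd\sigma^2$. Since $b$ grows at most linearly, the processes are bounded in $L^2$, uniformly on bounded time intervals. Aldous's criterion shows that they are tight and that their limit points have no fixed discontinuities.

By \cite[Section 4.8]{EK}, it remains to show that the discrete generators converge locally uniformly to $\mathcal L\phi$, and that $\mathcal L\phi$ is continuous. Put $\mathcal R(x,z)=\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)$. Then
\[
|\mathcal R(x',z')-\mathcal R(x,z)|\le C_\phi\big(|x-x'||z'|^2+(|z|+|z'|)|z-z'|\big).
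\]
Integrating this against plans shows that $\mathcal L\phi$ is continuous.

Let $\delta=hb(x)-m(x)$. Since $|m(x)|\le hd\sigma^2/\varepsilon$, we have $\delta=O(h^{3/4})$ locally uniformly. For $\xi\sim\mu_x$,
\[
\frac{\E\phi(x+\delta+\xi)-\phi(x)}h=b(x)\cdot\nabla\phi(x+\delta)+\int\mathcal R(x+\delta,T_\varepsilon z)\,d\nu_x(z)+O\Big(\frac{|\delta|^2}h\Big).
\]
This differs from $\mathcal L\phi(x)$ by $O(h^{1/2}+\omega_\varepsilon(x))$, where
\[
\omega_\varepsilon(x)=\Big(\int\min(|z|,2\varepsilon)^2d\nu_x\Big)^{1/2}.
\]
The functions $\omega_\varepsilon$ are $\ell$-Lipschitz by Assumption C, and they tend to $0$ pointwise. So they tend to $0$ locally uniformly.
\end{proof}

\end{document}
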